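\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\Pf}{{\em Proof}. }
\newcommand{\EPf}{\hfill$\square$}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf H}
\newcommand{\K}{\mathbf K}
\newcommand{\Ca}{\mathbf{Ca}}
\newcommand{\M}{\mathcal M}
\newcommand{\Lg}{\mathfrak g}
\newcommand{\Lh}{\mathfrak h}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[Tautness of polar actions in rank one]
{A direct proof that polar actions on compact rank one
symmetric spaces are taut}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Biliotti and Gorodski that
polar actions on compact rank one symmetric spaces have $\Z_2$-taut
orbits. It uses no classification of actions, and all of its linking
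cycles are explicit smooth manifolds.
\end{abstract}

\maketitle

\section{Introduction}

This note contains a new proof of the following result of Biliotti
and Gorodski~\cite{BG}.

\begin{thm}\label{main}
Let a compact Lie group $G$ act polarly on a compact rank one
symmetric space $X$. Then every $G$-orbit is $\Z_2$-taut.
\end{thm}

An isometric action is \emph{polar} if it has a \emph{section}, that
is, a complete connected submanifold $\Sigma$ which intersects every
orbit and is perpendicular to the orbits at all of its points. We
need only the following basic properties of polar actions of compact
groups, for which see~\cite{PT1} or~\cite[\S3.2]{BCO}.
\begin{itemize}
\item[(P1)] Sections are totally geodesic. A principal orbit has flat
normal bundle, and its normal space at a point $x\in\Sigma$ is
$T_x\Sigma$.
\item[(P2)] For every $p\in\Sigma$, the slice representation of $G_p$
on the normal space $\nu_p(Gp)$ is polar with section $T_p\Sigma$.
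\end{itemize}

Given a compact submanifold $M\subset X$ and a point $q\in X$, let
$\M$ be the Hilbert manifold of $H^1$-paths $[0,1]\to X$ from $M$ to
$q$, let $E_q$ be the energy on $\M$, and put $\M^c=\{E_q\leq c\}$.
The critical points of $E_q$ are the geodesics that leave $M$
perpendicularly. If $q$ is not a focal point of $M$, then $E_q$ is a
Morse function satisfying the Palais-Smale condition, and the index of
such a geodesic is the number of focal points on it, counted with
multiplicity. Following~\cite{GH,TTh}, we call $M$ \emph{taut} if
$E_q$ is perfect for all non-focal $q$. This means that, for all $k$
and $c$, the number of critical points of index $k$ in $\M^c$ equals
$\dim H_k(\M^c)$. Homology has $\Z_2$-coefficients throughout.

Tautness in the case of flat sections goes back to Bott and
Samelson~\cite{BS} and Conlon~\cite{Co}. In~\cite{BG}, the classical
projective spaces are reduced to that case through the Hopf
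fibrations. The Cayley plane is handled there one action at a time,
by combining the classification of Podest\`a and
Thorbergsson~\cite{PTh} with a reduction to fixed point sets and
Floyd's inequality. (Gorodski and Kollross~\cite{GK} later found that
the list used omits the action of
$\mathbf{SO}(3)\cdot\mathbf G_2$.) A second proof, free of
classification, is due to Wiesendorf~\cite{W1}, who deduces
Theorem~\ref{main} from much more general results on taut
submanifolds and foliations. He breaks a geodesic at each focal point
in turn. Since focal points can collide as the geodesic varies, his
cycles may be singular, and their fundamental classes are obtained by
sheaf cohomology.

We avoid this difficulty by ignoring the position of most of the focal
points. Cut a critical geodesic into an initial segment of length at
most $\pi$ and some segments of length exactly $\pi$, the distance at
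which all geodesics from a point of $X$ meet again. The focal points
inside the initial segment all come from isotropy groups of $G$, so
the classical Bott-Samelson cycle serves for it. Each later segment
contains no more focal points than it would if $M$ were a point, so it
can be varied in a family that depends on $X$ alone. The product of
these manifolds is the required cycle.

The ingredients have precedents, which we indicate where they are
used. What we have not found in the literature is this use of a
product cycle for the orbits of a polar action.

\section{A curvature argument}\label{curvature}

Let $n=\dim X$. After scaling, either $X$ is $S^n$ or $\R P^n$ with
curvature~$1$, and we put $d=1$; or $X=\K P^N$ with
$\K\in\{\C,\Q,\Ca\}$, $N\geq2$ and curvature between $1$ and $4$, and
we put $d=\dim_{\R}\K$. For a unit vector $u\in T_xX$, the
\emph{line} $L_u\subset T_xX$ is $\R u$ if $d=1$ and the $\K$-line
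containing $u$ otherwise. We recall some classical facts
(see~\cite[Ch.~3]{Be} for the geometry of these spaces).
\begin{itemize}
\item[(X1)] The curvature tensor $R$ is parallel, and $R(\cdot,u)u$
is multiplication by $4$ on $L_u\cap u^\perp$ and by $1$ on
$L_u^\perp$.
\item[(X2)] The point $\exp_x(\pi u)$ does not depend on $u$. If
$d>1$, then $\exp_x(\frac\pi2u)$ depends only on $L_u$.
\item[(X3)] Let $d>1$ and let $L$ be a line. Then $L^\perp$ contains
a line. Any orthonormal vectors $u,v\in L$ and $y\in L^\perp$ are
tangent to a totally geodesic $\C P^2$ whose complex structure $J$
satisfies $Ju=v$ and $R(u,v)y=-2Jy$.
\end{itemize}
To see the last assertion for $\Ca P^2$, note that it holds for one
triple, tangent to the standard $\C P^2$, and that the isotropy group
is transitive on triples. Indeed, $u$, $y$ and $v$ range successively
over $S^{15}=\mathbf{Spin}(9)/\mathbf{Spin}(7)$,
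$S^7=\mathbf{Spin}(7)/\mathbf G_2$ and
$S^6=\mathbf G_2/\mathbf{SU}(3)$.

In proving Theorem~\ref{main} \emph{we may and do assume that
$\dim\Sigma<n$ if $d>1$}. For if $\dim\Sigma=n$, the orbits are
finite and it suffices to show that points are taut. But a point is an
orbit of its stabilizer in the isometry group of $X$, and this
stabilizer acts polarly with a geodesic as a section.

We regard the elements of the Lie algebra $\Lg$ of $G$ as Killing
fields on $X$. The next lemma is known (see~\cite{PTh}
and~\cite[\S9]{Ly}), but we give a local proof so as not to depend on
those papers. A similar use of the Ricci equation occurs
in~\cite[\S4]{W2}.

\begin{lem}\label{section}
Every section $\Sigma$ has sectional curvature $1$ on all of its
tangent $2$-planes.
\end{lem}

\Pf We may suppose $d>1$. Since $R$ is parallel and $\Sigma$ is
connected and totally geodesic, it is enough to work at one point
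$x\in\Sigma$, which we take on a principal orbit. Then
$T_xX=T_x\Sigma\oplus V$ orthogonally, where $V=T_x(Gx)$. We claim
that \emph{if a line $L$ contains orthonormal vectors
$u,v\in T_x\Sigma$, then $L^\perp\subset T_x\Sigma$.}

The symmetric operator $R(\cdot,u)u$ and the skew-symmetric operator
$R(u,v)$ preserve $T_x\Sigma$, hence also $V$. As $L^\perp$ is an
eigenspace of the former, a failure of the claim gives a unit vector
$y\in L^\perp\cap V$. Take $\C P^2$ as in~(X3) and put
$z=Jy=-\frac12R(u,v)y\in V$.

For $\xi\in\Lg$, the component of $\xi$ tangent to the totally
geodesic $\C P^2$ is a Killing field of $\C P^2$. It is therefore
holomorphic, so its covariant derivative $B$ at $x$ commutes with $J$.
The shape operators $A$ of $Gx$ satisfy
\[ \ip{A_ba}{\xi}=\ip{\nabla_a\xi}{b}=\ip{Ba}{b}
\qquad\text{for }a\in\{y,z\},\ b\in\{u,v\}. \]
Now $\ip{Bz}{v}=\ip{By}{u}$ and $\ip{Bz}{u}=-\ip{By}{v}$, and the
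vectors $\xi(x)$ fill out $V$. Hence $A_vz=A_uy$ and $A_uz=-A_vy$.
Since the normal bundle of $Gx$ is flat, the Ricci equation gives
\[ -2=\ip{R(u,v)y}{z}=\ip{A_uy}{A_vz}-\ip{A_vy}{A_uz}
=|A_uy|^2+|A_vy|^2. \]
This is absurd, and the claim is proved.

If there were a line $L$ as in the claim, we could apply the claim
again to a line $L'\subset L^\perp\subset T_x\Sigma$. Then
$T_x\Sigma$ would contain $L'$ and $(L')^\perp$, contrary to
$\dim\Sigma<n$. So, for every unit vector $u\in T_x\Sigma$, the
restriction of $R(\cdot,u)u$ to $T_x\Sigma\cap u^\perp$ does not have
the eigenvalue $4$. By~(X1) it is the identity. \EPf

\section{The focal points}

Fix an arbitrary orbit $M$ and a unit speed geodesic
$\gamma:[0,\infty)\to X$ with $\gamma(0)=p\in M$ and
$\gamma'(0)=u\in\nu_pM$. Let $H$ be the subgroup of $G$ that fixes
$\gamma$ pointwise, with Lie algebra $\Lh$. An \emph{$M$-Jacobi field}
is a Jacobi field $Y$ along $\gamma$ with $Y(0)\in T_pM$ and
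$Y'(0)+A_uY(0)\in\nu_pM$. The focal multiplicity $m(t)$ at $t>0$ is
the dimension of the space of $M$-Jacobi fields that vanish at $t$.
For $\xi\in\Lg$, the field $\xi\circ\gamma$ is an $M$-Jacobi field,
and it is zero exactly when $\xi\in\Lh$.

The first lemma is Conlon's argument~\cite{Co}, which works until a
conjugate point is reached in a section.

\begin{lem}\label{early}
If $0<t<\pi$, then $m(t)=\dim G_{\gamma(t)}/H$.
\end{lem}

\Pf Let $Y$ be an $M$-Jacobi field with $Y(t)=0$. We must show that
$Y=\xi\circ\gamma$ for some $\xi\in\Lg$. Choose $\xi$ with
$\xi(p)=Y(0)$ and put $Y_1=Y-\xi\circ\gamma$. Then $Y_1(0)=0$ and
$w=Y_1'(0)\in\nu_pM$. By adding to $\xi$ an element of the isotropy
algebra at $p$, we arrange that $w$ is normal at $u$ to the orbit
$G_pu$ of the slice representation.

By~(P2), there is a section $\Sigma$ through $p$ with
$u\in T_p\Sigma$. By~(P2) again, now applied to the slice
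representation at the point $u$, some $h\in G_p$ fixing $u$ satisfies
$w\in h(T_p\Sigma)$. Thus $\gamma$ lies in the section $h\Sigma$, and
$Y_1$ is everywhere tangent to this section, whereas $\xi\circ\gamma$
is everywhere normal to it. It follows that $Y_1(t)=0$. By
Lemma~\ref{section}, a section has no conjugate points before
time $\pi$, so $Y_1=0$. \EPf

\medskip

For the remaining focal points an upper bound is enough. It does not
use the group action (compare the computations for $\Ca P^2$
in~\cite[\S3]{DMR}).

\begin{lem}\label{late}
For every $a>0$ we have $\sum_{a\leq t<a+\pi}m(t)\leq n+d-2$.
\end{lem}

\Pf The $M$-Jacobi fields perpendicular to $\gamma$ form a space of
dimension $n-1$, which contains all those that vanish at some $t>0$.
Let $D(t)$ be the determinant of a basis of this space with respect to
a parallel frame of $(\gamma')^\perp$ made of eigenvectors of
$R(\cdot,\gamma')\gamma'$. Then $D$ is nonzero for small $t>0$, and it
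vanishes to order at least $m(t)$ at each $t>0$.

By~(X1), the entries in $n-d$ of the rows are linear combinations of
$\cos t$ and $\sin t$, and those in the other $d-1$ rows are linear
combinations of $\cos2t$ and $\sin2t$. So $D$ is a homogeneous
polynomial in $\cos t$ and $\sin t$ of degree
$(n-d)+2(d-1)=n+d-2$. Over $\C$ it is a product of that many linear
forms. Each of them has at most one zero in $[a,a+\pi)$, and that zero
is simple. \EPf

\section{The linking cycles}

Let $M$ be an orbit and let $q$ be any point that is not a focal point
of $M$. We first recall the criterion of Bott and Samelson~\cite{BS}
in the form that we need.

\begin{lem}\label{criterion}
Suppose that for each critical point $\gamma$ of $E_q$ there are a
closed manifold $Z$, a point $o\in Z$ and a smooth map
$\varphi:Z\to\M$ with $\varphi(o)=\gamma$, such that:
\begin{itemize}
\item[(a)] $E_q\circ\varphi$ is constant;
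\item[(b)] $o$ is the only point mapped to a critical point of $E_q$;
\item[(c)] $d\varphi_o$ is injective;
\item[(d)] $\dim Z$ is at least the index of $\gamma$.
\end{itemize}
Then $E_q$ is perfect.
\end{lem}

\Pf Let $C$ be the finite set of critical points at a critical level
$c$, and let $\epsilon>0$ be small. By Morse theory~\cite{PT2},
$\M^c\setminus C$ deformation retracts onto $\M^{c-\epsilon}$, and
$\M^{c'}$ deformation retracts onto $\M^c$ if $(c,c']$ contains no
critical value. Moreover, $H_*(\M^c,\M^c\setminus C)$ is the direct
sum of one copy of $\Z_2$ for each $\gamma\in C$. If $\gamma$ has
index $\lambda$ and $E_q=c+|x_+|^2-|x_-|^2$ in a Morse chart at
$\gamma$, then $x_-$ identifies the summand of $\gamma$ with
$H_\lambda(\R^\lambda,\R^\lambda\setminus0)$.

By~(a), $|x_+\circ\varphi|=|x_-\circ\varphi|$ near $o$. Hence
$x_-\circ\varphi$ has injective differential at $o$ by~(c), and it is
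a local diffeomorphism there by~(d). By~(b), $\varphi$ is a map of
pairs $(Z,Z\setminus o)\to(\M^c,\M^c\setminus C)$, so the class
$\varphi_*[Z]\in H_\lambda(\M^c)$ maps to the generator of the summand
of $\gamma$. Thus $H_*(\M^c)\to H_*(\M^c,\M^c\setminus C)$ is onto.
The exact sequence of the pair now shows that
$\dim H_k(\M^c)-\dim H_k(\M^{c-\epsilon})$ is the number of points of
index $k$ in $C$. The lemma follows by induction on the critical
values. \EPf

\medskip

The next proposition therefore completes the proof of
Theorem~\ref{main}. Both kinds of factors in its cycle go back
to~\cite{BS}; concatenations of half geodesics in projective spaces
are also used in~\cite{HO}.

\begin{prop}\label{cycles}
Every critical point $\gamma$ of $E_q$ admits a triple
$(Z,o,\varphi)$ as in Lemma~\ref{criterion}.
\end{prop}

\Pf If $\gamma$ is constant, take $Z$ to be a point. Otherwise write
its length as $\ell=r+k\pi$, where $0<r\leq\pi$ and $k\geq0$ is an
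integer. We rescale the parameter interval of all paths to $[0,\ell]$,
so that $\gamma$ has unit speed, and keep the notation $H$ and $m(t)$
of the preceding section.

\smallskip

\emph{The initial segment.} Let $t_1<\dots<t_s$ be the focal times in
$(0,r)$, put $t_0=0$ and $G_i=G_{\gamma(t_i)}$, and let
\[ \Gamma=G_s\times_H\cdots\times_HG_1/H. \]
This is the quotient of $G_s\times\dots\times G_1$ by the free action
of $H^s$ that sends $(g_s,\dots,g_1)$ to
$(g_sh_s,\,h_s^{-1}g_{s-1}h_{s-1},\dots,h_2^{-1}g_1h_1)$; it is a
point if $s=0$. To the class of $(g_s,\dots,g_1)$ we assign the path
\[ t\mapsto
\begin{cases}
g_s\cdots g_i\,\gamma(t)&\text{if }t_{i-1}\leq t\leq t_i,\quad
1\leq i\leq s,\\
\gamma(t)&\text{if }t_s\leq t\leq r.
\end{cases} \]
This path is well defined because $H$ fixes $\gamma$, and continuous
because $g_i$ fixes $\gamma(t_i)$. It runs from $M$ to $\gamma(r)$.
By Lemma~\ref{early}, $\dim\Gamma=\sum_{0<t<r}m(t)$.

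\smallskip

\emph{The segments of length $\pi$.} For $1\leq j\leq k$, put
$a_j=r+(j-1)\pi$ and $x_j=\gamma(a_j)$. Let $\Lambda_j$ be the set of
pairs $(u,w)$ of unit vectors at $x_j$ with $w\in L_u$ if $d>1$, and
with $w=u$ if $d=1$. This is an $S^{d-1}$-bundle over $S^{n-1}$ in the
first case and $S^{n-1}$ in the second, so it is a closed manifold of
dimension $n+d-2$. To $(u,w)$ we assign the path
\[ a_j+t\mapsto
\begin{cases}
\exp_{x_j}(tu)&\text{if }0\leq t\leq\pi/2,\\
\exp_{x_j}(tw)&\text{if }\pi/2\leq t\leq\pi.
\end{cases} \]
By~(X2), it is continuous and runs from $\gamma(a_j)$ to
$\gamma(a_j+\pi)$.

\smallskip

\emph{The product.} Concatenation defines a map
\[ \varphi:Z=\Gamma\times\Lambda_1\times\dots\times\Lambda_k\to\M, \]
which is smooth since the break times are fixed. We have
$\varphi(o)=\gamma$ at the point $o$ whose components are the class of
$(1,\dots,1)$ and the pairs $(\gamma'(a_j),\gamma'(a_j))$. We check
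the four conditions.

(a) All the paths have unit speed on $[0,\ell]$.

(b) All the paths agree with $\gamma$ on $[t_s,r]$, so one that is an
unbroken geodesic equals $\gamma$. In that case $g_s,\dots,g_1$ are
seen one after the other to lie in $H$, and $u=w=\gamma'(a_j)$ in each
$\Lambda_j$. This is the point~$o$.

(c) Represent a tangent vector at $o$ by elements $\xi_i$ of the Lie
algebras of the $G_i$ and vectors $(\dot u_j,\dot w_j)$ tangent to the
$\Lambda_j$. Its image under $d\varphi_o$ is
$(\xi_s+\dots+\xi_i)\circ\gamma$ on $[t_{i-1},t_i]$. On the two halves
of $[a_j,a_j+\pi]$, the image agrees with the Jacobi fields that
vanish at $a_j$ and have derivative $\dot u_j$, respectively
$\dot w_j$, there. A Jacobi field that vanishes on an interval is
zero. So if the image vanishes, then all $\xi_i$ lie in $\Lh$ and all
$\dot u_j$, $\dot w_j$ vanish, which means that the tangent vector is
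zero.

(d) By Lemmas~\ref{early} and~\ref{late}, the index of $\gamma$ is
\[ \sum_{0<t<r}m(t)+\sum_{j=1}^k\ \sum_{a_j\leq t<a_j+\pi}m(t)
\leq\dim\Gamma+k(n+d-2)=\dim Z. \]
This proves the proposition. \EPf

\end{document}
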